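# Chiral singlet order in MgTi₂O₄: the helical dimer crystal as an exact ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below 260 K the spinel MgTi₂O₄ forms spin singlets on short Ti–Ti bonds that wind into helices. Superexchange accounts for the singlets but not for their arrangement. We prove that, in an open range of parameters, the twelve domains of the observed pattern are the only ground states of a cubic spin-orbital model with quantum phonons and a freely relaxing cell. For Einstein phonons in a tetragonal cell, we obtain an explicit criterion for chirality and prove that chiral order survives at nonzero temperature. With an isotropic Ti site, the theory gives a parameter-free relation between two Ti coordinates, which the published refinement obeys.

---

On the pyrochlore lattice of corner-sharing tetrahedra, a local energetic rule is usually satisfied by an enormous number of configurations. Anderson showed this for charges and Ising spins on the B sites of spinels [1]. It remains true when the cations pair into singlets, since the lattice has exponentially many dimer coverings. Real spinels nevertheless choose one pattern. MgTi₂O₄ (Ti³⁺, $3d^1$) becomes a nonmagnetic insulator below 260 K [2], and Schmidt *et al.* [3] found that its short and long Ti–Ti bonds then form helices, with space group $P4_12_12$ or $P4_32_12$. They left open why this pattern is chosen, and whether its chirality is related to the frustrated geometry.

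Khomskii and Mizokawa traced the structure to a Peierls tetramerization of the straight $yz$ and $zx$ chains [4]. The work closest to ours is that of Di Matteo *et al.* [5,6], who derived a spin-orbital Hamiltonian and proposed that magnetoelastic coupling selects the helices. They compared three coverings of one cubic cell, using bond springs, and noted that the restoring force of the oxygen ions was missing. Jackeli and Ivanov proved that the rigid-lattice ground states are dimer coverings, but reported that Hund's coupling would select a pattern different from the observed one [7]. To our knowledge, the helical state has not been shown to minimize the energy of a microscopic model over all configurations. In this letter, we prove that it does, among all spin, orbital and phonon states. We add the missing restoring force in the Einstein form that Bergman *et al.* used for pyrochlore antiferromagnets [8], and find that its anisotropy decides whether the crystal is chiral.

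We take $N$ sites in a periodic box of $L^3$ cubic cells of edge $a_c$. Each site holds one electron in a $yz$, $zx$ or $xy$ orbital, which we call its colour. It lies on three straight chains, coloured by the planes that contain them, and its *own* chain is the one of its own colour. On a bond $ij$, let $n_i=1$ if site $i$ has the colour of the bond, and $n_i=0$ otherwise. With $P_{ij}$ the exchange of the two spins, set

$$X_{ij}=n_in_jP_{ij},\qquad T_{ij}=F(n_i+n_j)-GX_{ij}.$$

The Hamiltonian is

$$H=\sum_{\langle ij\rangle}\Big[JX_{ij}+T_{ij}(e_{ij}+\delta_{ij})+\frac k2\delta_{ij}^2+\frac\kappa2e_{ij}^2\Big]+\sum_i\Big[\frac{\mathbf p_i^2}{2M}+\frac12\mathbf u_i\cdot K_i\mathbf u_i\Big].\tag{1}$$

Here $\delta_{ij}=\hat{\mathbf d}_{ij}\cdot(\mathbf u_j-\mathbf u_i)$, and $\hat{\mathbf d}_{ij}$ is the unit vector from $i$ to $j$. The extension $e_{ij}$ is due to a classical homogeneous strain and takes six independent values, one per bond direction.

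Superexchange without Hund's coupling gives the bond energy $(t^2/U)(2X_{ij}-n_i-n_j)$ [5], whose last two terms sum to a constant on the undistorted lattice. Expanding in the bond length gives Eq. (1) with $J=2t^2/U$ and $G=2F$. A spin-independent attraction between an orbital and the cation it points at adds to $F$ alone. We therefore allow $0\le G\le2F$, with $J,F,\kappa>0$ and $k\ge0$.

The site symmetry permits a stiffness $K_\parallel>0$ along the local threefold axis and $K_\perp>0$ across it. Let $\hat{\mathbf d}_1,\hat{\mathbf d}_2,\hat{\mathbf d}_3$ point from a site to the other corners of one of its tetrahedra. Then $\hat{\mathbf d}_s\cdot K_i^{-1}\hat{\mathbf d}_{s'}$ equals $\chi$ for $s=s'$ and $\chi\theta$ otherwise, where

$$\chi=\frac2{3K_\parallel}+\frac1{3K_\perp},\qquad\theta=\frac{4K_\perp-K_\parallel}{4K_\perp+2K_\parallel}.$$

An isotropic site has $\theta=1/2$. We define two screened forces $w$ and $v$ by

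$$w+v=\frac{2F+G}{1+2k\chi(1+\theta)},\qquad w-v=\frac G{1+4k\chi(1-\theta)},\tag{2}$$

and write

$$\xi_1=\chi(w+\theta v),\quad\xi_2=\chi(v+\theta w),\quad\mu=v^2+2|\theta|wv,\quad\tau=2F+G/2.$$

Our results are the following.

**(i)** Let the cell relax freely. Suppose that $\theta>0$, that $v>0$ (automatic for $k=0$ or $\theta\le3/5$), and that

$$8\chi\theta v^2<\Lambda<8\chi\mu,\qquad\Lambda\equiv\tau^2/\kappa-16k\xi_2^2.\tag{3}$$

There is a $J_0$, independent of $N$ and $M$, such that for $J>J_0$ the ground states are exactly the twelve helical crystals. Each is a product of definite orbitals, singlets and a displaced phonon vacuum. At its equilibrium strain it has a gap that is bounded below independently of $N$.

**(ii)** Let $k=0$ and $G\le F$, and clamp the cell with $e_{yz}=e_{zx}$ and no shear. Put $\Delta=\tau(e_{xy}-e_{yz})$ and $\gamma=|\theta|\chi F^2$, and suppose that

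$$\Delta>3\gamma,\qquad J-Ge_{ij}>2\gamma\ \text{ on all bonds}.\tag{4}$$

For $\theta\ne0$ there are exactly four ground states. They are helical if $K_\parallel<4K_\perp$ and achiral if $K_\parallel>4K_\perp$.

**(iii)** In the helical case of (ii), there are at least four Gibbs states, two of each hand, at every sufficiently low temperature. The orbital pattern of the ground states is also unchanged by a sufficiently weak Hund's coupling.

Condition (3) defines an interval of $\kappa$ for every $k$. For $k=0$ and an isotropic stiffness $K$, it reads $1<K/\kappa<4$ at $G=0$ and $4/9<K/\kappa<32/9$ at $G=2F$.

We begin with the geometry. The colours are conserved, and spins interact only within *segments*, the maximal runs of sites that share their own chain. The total spin of each two-site segment is conserved too, so we work in a *sector* where all these labels are fixed. A site is *regular* if it belongs to a two-site singlet segment (a dimer), and $D$ denotes the number of other sites.

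A site *sends a lobe* to each neighbour on its own chain that has a different colour. Let site $i$ send $\ell_i$ lobes and receive $m_i$, so that $\sum\ell_i=\sum m_i$. Regular sites have $\ell_i=1$. Along each of its two other chains, a regular site may receive a lobe from the tetrahedron containing its dimer, from the opposite tetrahedron, from both, or from neither. We denote the total numbers of occurrences of the first three cases by $N_+$, $N_-$ and $N_2$.

Suppose that $D=N_2=0$ and that the colour $xy$ is absent. Each site can then receive at most one lobe, and $N$ are sent, so each receives exactly one. On every $yz$ or $zx$ chain, dimers therefore alternate with gaps of two sites, joined by what we call a long bond. Two steps along such a chain interchange $yz$ and $zx$. These translations generate the fcc lattice, so the pattern is fixed by the colours $\alpha_0,\dots,\alpha_3$ at $(0,0,0)$, $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$, in units of $a_c/4$. The other tetrahedron through the origin carries the same colours with $\alpha_1$ and $\alpha_2$ reversed.

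The resulting sixteen patterns are classified in Table I. All of them have the tetramerized chains of Ref. [4], but only four have $N_-=0$. For the colours $(yz,yz,zx,zx)$, the alternating long and short bonds follow the steps $(1,0,1)$, $(0,1,1)$, $(-1,0,1)$, $(0,-1,1)$. This is the helix of Ref. [3]. Inversion and translation generate the other three, and the three choices of axis give twelve domains. The four patterns with $N_+=0$ are achiral, being invariant under a fourfold rotoinversion about a dimer-free tetrahedron.

Next we bound the lattice energy. Each real normal mode, with annihilation operator $b$, couples to a Hermitian combination $g$ of the $T_{ij}$, and

$$\hbar\omega\,b^\dagger b+g(b+b^\dagger)=\hbar\omega\Big(b+\frac g{\hbar\omega}\Big)^{\!\dagger}\Big(b+\frac g{\hbar\omega}\Big)-\frac{g^2}{\hbar\omega}.$$

The phonon terms are therefore at least $E_{\rm zp}-\Phi$, where $E_{\rm zp}$ is the zero-point energy and $\Phi$ is the classical relaxation energy, a quadratic form in the $T_{ij}$. The bound is attained when $D=0$, because the $T_{ij}$ are then numbers.

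Choose any numbers $S_{ij}$, and let $\bar S_{ij}$ be their mean over all bonds parallel to $ij$. Since $\delta_{ij}$ sums to zero along each chain, $\sum S_{ij}\delta_{ij}=\sum(S_{ij}-\bar S_{ij})\delta_{ij}$. Completing the squares separately on bonds and on sites gives

$$\Phi\le\frac1{2k}\sum_{\langle ij\rangle}(S_{ij}-\bar S_{ij})^2+\frac12\sum_i\mathbf f_i\cdot K_i^{-1}\mathbf f_i,\qquad\mathbf f_i=\sum_j(T_{ij}-S_{ij})\hat{\mathbf d}_{ij}.\tag{5}$$

The difference of the two sides is a sum of squares of real affine functions of the $T_{ij}$, so Eq. (5) also holds for noncommuting operators. We take $S_{ij}=0$, $k(3\xi_2-\xi_1)$ and $2k(\xi_1+\xi_2)$ for $n_i+n_j=0$, 1 and 2, respectively. For $k=0$ the first sum is absent. By Eq. (2), $T_{ij}-S_{ij}$ equals $w+v$ on a dimer and $v$ on a bond carrying a lobe.

Equation (5) is an equality in the helical state. Put $\mathbf u_i=K_i^{-1}(w\hat{\mathbf d}_1+v\hat{\mathbf d}_2)$, with $\hat{\mathbf d}_1$ pointing to the dimer partner and $\hat{\mathbf d}_2$ to the sender of the lobe. Along the tetramerized chains,

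$$\delta_{ij}=-2\xi_1,\quad\xi_1-\xi_2,\quad2\xi_2,\quad\xi_1-\xi_2.\tag{6}$$

Each $xy$ bond joins a site moving inwards to one moving outwards by the same amount, so $\delta_{ij}=0$ there. Hence $S_{ij}-\bar S_{ij}=-k\delta_{ij}$ on every bond, and all the squares vanish together.

In a general sector, take $\hat{\mathbf d}_1$ along the own chain, pointing to the partner if the site is regular. Then $\mathbf f_i=\varphi_i\hat{\mathbf d}_1+v(\sigma_2\hat{\mathbf d}_2+\sigma_3\hat{\mathbf d}_3)$, where $\varphi_i=w$ at regular sites. Here $\sigma_s\in\{0,\pm1\}$ counts the lobe from $+\hat{\mathbf d}_s$ minus the lobe from $-\hat{\mathbf d}_s$. Thus

$$\mathbf f_i\cdot K_i^{-1}\mathbf f_i=\chi\Big[\varphi_i^2+\sum_{s=2,3}\big(2\theta v\varphi_i\sigma_s+v^2\sigma_s^2\big)+2\theta v^2\sigma_2\sigma_3\Big].$$

Let $\theta>0$. If $\|\varphi_i\|\le w$, each term of the inner sum is at most $\mu$ times the number of lobes received along that chain. At a regular site it falls short by $4\theta wv$ in the case counted by $N_-$, and by $2\mu$ in the case counted by $N_2$. Therefore

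$$\sum_i\mathbf f_i\cdot K_i^{-1}\mathbf f_i\le\chi\Big[\sum_i(\varphi_i^2+\mu\ell_i)-4\theta wvN_--2\mu N_2+2\theta v^2Q\Big],\tag{7}$$

where $Q$ counts the sites with $\sigma_2\sigma_3\ne0$. Given any colour, such a site either has that colour or receives a lobe of it. Hence, for each colour $\alpha$,

$$Q\le\sum_{i\text{ of colour }\alpha}(1+\ell_i).\tag{8}$$

We can now prove (ii), where $w=F+G$ and $v=F$. Let $X_i$ and $X_i'$ refer to the two bonds of the own chain at site $i$, let $e_i$ be their extension, and put $J_i=J-Ge_i$. Then

$$\sum_{\langle ij\rangle}(JX_{ij}+T_{ij}e_{ij})=\sum_i\Big[\frac{J_i}2(1+X_i+X_i')+\tau e_i-\frac J2\Big].$$

For three spins one-half, $P_{12}+P_{23}\ge-1$ and $\|P_{12}-P_{23}\|=\sqrt3$. It follows that $1+X_i+X_i'\ge0$ at every site. Moreover, $\|\varphi_i\|$ is zero on a one-site segment, at most $F+G$ at the end of a longer one, and $\sqrt3G\le F+G$ in its interior. So Eq. (7) applies. With $E_0$ the helical energy and $N_{xy}$ the number of $xy$ sites, Eqs. (5), (7) and (8) give

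$$H-E_0\ge\sum_iA_i+2\chi\theta wvN_-+\chi\mu N_2+(\Delta-3\gamma)N_{xy},\tag{9}$$

$$2A_i=J_i(1+X_i+X_i')+\chi(w^2-\varphi_i^2)+\chi\mu(1-\ell_i).$$

On a one-site segment, $A_i\ge J_i/2-\gamma>0$, because $w^2-\mu\ge-2\theta F^2$. At an interior site, $A_i\ge\chi\mu/2$. At an end site $A_i\ge0$, and on a triplet pair $A_i\ge J_i$. At least one third of any segment of three or more sites is interior, so $\sum A_i\ge cD$ with $c>0$. A ground state must therefore have $D=N_-=N_2=N_{xy}=0$, which leaves the four helical patterns. For $\theta<0$, the same argument with $|\theta|$ in place of $\theta$ and $N_+$ in place of $N_-$ selects the four achiral ones.

To prove (i), we must also show that the crystal gives up one colour spontaneously. Below, $O(D)$ denotes a term of norm at most a constant times $D$, with the constant independent of $J$, $M$ and $N$.

We first need the cost of irregular sites, which we obtain by refining the subchain estimate of Ref. [7]. The lowest eigenvalues of sums of one, two, three and four consecutive $P_{ij}$ are $-1$, $-1$, $-\sqrt3$ and $-1.8558$, the last being the lowest root of $x^3-2x^2-5x+4$. Cut an open segment of $4p+r$ bonds into $p$ blocks of four and a remainder. Its exchange energy, in units of $J$, exceeds $-1/2$ per site by at least $0.14p$ plus $1/2$, $0$, $1/2$ or $2-\sqrt3$, for $r=0,1,2,3$ respectively. A closed chain has $4L$ bonds and an excess of at least $0.14L$. A triplet pair has an excess of 2. For every segment other than a dimer, the excess is thus at least $1/50$ per site, and

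$$J\sum_{\langle ij\rangle}X_{ij}\ge-\frac{JN}2+\frac{JD}{50}.\tag{10}$$

Let $\rho_1\ge\rho_2\ge\rho_3$ be the fractions of the three colours. If $D_{ab}$ dimers join the fcc sublattices $a$ and $b$, then $\sum_bD_{ab}=N/4+O(D)$ for each $a$. Adding two of these equations and subtracting the other two gives $D_{01}=D_{23}+O(D)$, and likewise for the other pairings. The dimers of each colour are therefore shared equally between its two directions.

Over the $N/2$ bonds of one direction, the means of $T_{ij}$ and $S_{ij}$ are consequently $\tau\rho_\alpha$ and $4k\xi_2\rho_\alpha$, up to $O(D)/N$. Minimizing over the strain contributes $-(N\tau^2/2\kappa)\sum\rho_\alpha^2$ to the energy. The first term of Eq. (5) contributes a constant plus $8Nk\xi_2^2\sum\rho_\alpha^2$. Both hold up to $O(D)$, as do Eq. (7) and the bound $Q\le2\rho_3N$. Hence

$$H-E_0\ge\frac{JD}{50}+2\chi\theta wvN_-+\chi\mu N_2-2\chi\theta v^2\rho_3N-\frac{\Lambda N}2\Big(\sum_\alpha\rho_\alpha^2-\frac12\Big)+O(D).\tag{11}$$

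The strain term rewards an excess of one colour, but such an excess crowds the chains. We omit corrections $O(D)/N$ in the next three sentences. The commonest colour sends $\rho_1N$ lobes to $(1-\rho_1)N$ sites, each of which can accept two, so $\rho_1\le2/3$ and $N_2/N\ge2\rho_1-1$. The difference $h=\rho_1-\rho_2=(2\rho_1-1)+\rho_3$ obeys $0\le h\le1/2$ and $h\le1-3\rho_3$. Therefore $h^2\le N_2/2N+(1-3\rho_3)\rho_3$, and

$$\sum_\alpha\rho_\alpha^2-\frac12=\frac{h^2}2-\rho_3+\frac32\rho_3^2\le\frac{N_2}{4N}-\frac{\rho_3}2.$$

Substitution in Eq. (11) gives, for some constant $C$,

$$H-E_0\ge\Big(\frac J{50}-C\Big)D+2\chi\theta wvN_-+\Big(\chi\mu-\frac\Lambda8\Big)N_2+\Big(\frac\Lambda4-2\chi\theta v^2\Big)\rho_3N.\tag{12}$$

Under condition (3), all four coefficients are positive for $J>J_0=50C$. The four integers they multiply vanish together only in the twelve helical sectors, where the bound is attained. Every other sector costs at least the smallest coefficient. At the equilibrium strain of one domain, the domains with other axes cost an energy of order $N$. Phonon excitations cost at least $\hbar[\min(K_\parallel,K_\perp)/M]^{1/2}$. This proves (i).

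For (iii), we turn Eq. (9) into a bound on contours. Call a cubic cell *correct* if the sector agrees with one of the four helical states on that cell and its 26 neighbours. Let $B$ be the number of sites in incorrect cells.

At least $N-D$ lobes are sent, and no site receives more than four. Any site receiving two or more is counted in $D$, $N_2$ or $Q$. So at most $4D+3N_2+9N_{xy}$ sites receive none. The argument leading to Table I is local, so every incorrect cell lies within a fixed distance of a site that either receives no lobe or is counted in $D$, $N_-$, $N_2$ or $N_{xy}$. Equation (9) thus gives

$$H-E_0\ge c'B,\qquad c'>0.\tag{13}$$

A contour $\Gamma$ is a connected component of incorrect cells, together with its sector labels, and $|\Gamma|$ is its number of sites. For $k=0$, the Hamiltonian of a sector is a sum of independent terms, one for the spins and oscillators of each segment. The weight of a dimer factorizes over its two sites, and every other segment lies inside one contour. Each site of a correct cell has the same weight $z\ge e^{-\beta\epsilon_0}$, where $\epsilon_0=E_0/N$ without the fixed strain energy. The weight of a sector is therefore $z^N\prod_\Gamma\zeta(\Gamma)$, with $\zeta(\Gamma)=z^{-|\Gamma|}\,\mathrm{Tr}\,e^{-\beta H_\Gamma}$ and $H_\Gamma$ the part of $H$ belonging to $\Gamma$.

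Applying Eq. (13) to the sector whose only contour is $\Gamma$ gives $H_\Gamma\ge(\epsilon_0+c')|\Gamma|$. At a fixed $\beta_0$, the trace grows at most exponentially with $|\Gamma|$, since the forces on the oscillators are bounded. For $\beta>\beta_0$ it follows that $\zeta(\Gamma)\le(C'e^{-\beta c'})^{|\Gamma|}$.

We now use the basic theorem of Pirogov–Sinai theory [9]. It applies to contour models on $\mathbb Z^3$ with finitely many labels and translation-invariant weights $0\le\zeta(\Gamma)\le e^{-\lambda|\Gamma|}$. For large $\lambda$, at least one label is stable: its boundary condition yields an infinite-volume state in which a given cell is correct, with that label, with probability tending to one as $\lambda\to\infty$. Inversion and translations are symmetries of the clamped Hamiltonian. They map this state onto three others, so that there are two of each hand.

Hund's coupling adds a finite-range spin-orbital interaction $V$, of strength $\eta$, that conserves every colour and respects the lattice symmetry [5,7]. Define correct cells by the colours alone, which preserves Eq. (13). Let $R_q$ consist of the two-site segments that meet a correct cell of label $q$, and let $\epsilon_\eta=\epsilon_0+O(\eta)$ be the ground-state energy per site of the perturbed helical pattern. The terms of $V$ that do not lie inside one $R_q$ total $O(\eta B)$.

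Take a symmetric mixture of ground states of the perfect pattern $q$, which gives all dimers the same energy. Replacing its restriction to $R_q$ by any other state cannot lower the total energy. The Hamiltonian of $R_q$ is therefore at least $\epsilon_\eta|R_q|-O(\eta B)$. The remaining sites number at most $B$, and by Eq. (13) their energy is at least $\epsilon_0$ each plus $c'B$. The total is at least $N\epsilon_\eta+[c'-O(\eta)]B$, so $B=0$ for small $\eta$. This completes the proof of (iii).

Two consequences bear on the questions raised in Ref. [3]. Firstly, chirality does depend on the geometry behind the frustration. A Ti ion is pulled by its partner and by one incoming lobe. In the helical state these forces act along two sides of a triangle and reinforce each other, while in the achiral state they are $120^\circ$ apart. For an isotropic site, the selecting parameter $\theta$ is simply $\cos60^\circ$.

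Secondly, the helices cannot be deduced from the optimal state of one tetrahedron, as was argued in Ref. [5]. Give every tetrahedron of one orientation a single $xy$ dimer, placed alternately on its upper and lower edge in a checkerboard within each (001) layer. Each of the $2L$ layers has two choices. Every tetrahedron of the other orientation then has one free upper site and one free lower site, which we join by a dimer. Translation by $(1,1,0)a_c/2$ maps these dimers onto opposite edges, so their colour is uniform within a layer. Each site then receives exactly one lobe, from the tetrahedron of its own dimer, just as in the helical crystal.

Only four of these $2^{2L}$ stackings are helical. The rest contain all three colours and do not fit in one cubic cell, so they lie outside the comparison of Ref. [6]. For $k=0$ and an unstrained cell they all have exactly the same energy, and it is the strain that removes them. Similar cost-free planar walls were found for classical spins with site phonons [10].

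The theory can be tested against the 200 K refinement [3]. Relative to its ideal position $(0,\frac14,-\frac18)$, Ti is shifted by

$$(\delta x,\delta y,\delta z)=\big(-0.0089(5),\,-0.0001(9),\,-0.0082(4)\big).$$

In these tetragonal coordinates, $\hat{\mathbf d}_1$, $\hat{\mathbf d}_2$ and $\hat{\mathbf d}_3$ lie along $[\bar1\bar1\bar1]$, $[\bar11\bar1]$ and $[\bar100]$. Our solution $\mathbf u\propto K_i^{-1}(w\hat{\mathbf d}_1+v\hat{\mathbf d}_2)$ has projections $\xi_1$, $\xi_2$ and $\chi\theta(w+v)$ on them. With $c/a\simeq\sqrt2$, this gives

$$\delta x/\delta z=2\theta,\tag{14}$$

whatever the values of $J$, $F$, $G$, $k$ and $\kappa$. An isotropic site gives 1, and the measured ratio is $1.09(8)$, treating the errors as independent. The displacements are of the two-in two-out type [11], but a shift straight towards the centre of the tetrahedron would give 2. Read in reverse, the data give $\theta=0.54(4)$, well on the chiral side. They also give $\xi_1-\xi_2=0.001(5)$ Å, compared with $\xi_1=0.076(4)$ Å. By Eqs. (2) and (6), the nearly equal intermediate bonds thus indicate $G\ll F$.

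We have not shown that the parameters of the real compound satisfy our sufficient conditions. For $k=G=0$ and an isotropic site, the measured strain corresponds to $\Delta\simeq0.5\gamma$, below the threshold in Eq. (4). Such thresholds disappear if lobes aimed at the same ion repel strongly enough. A term $W\sum m_i(m_i-1)/2$ with $W\ge0$ vanishes on the patterns of Table I and is at least $WQ$. It therefore replaces $\gamma$ in the first inequality of Eq. (4) by $\max(\gamma-W,0)$, and $\chi\theta v^2$ in Eq. (3) by $\max(\chi\theta v^2-W,0)$. Our model also has localized electrons, and says nothing about the metallic phase.

In summary, the helical dimer pattern of MgTi₂O₄ is the exact ground state, unique up to symmetry, of a cubic spin-orbital-lattice model in an open range of parameters. Exchange forms the singlets, strain empties one orbital, and the restoring force at the Ti site selects the chiral arrangement of the tetramerized chains. With Einstein phonons in a tetragonal cell the order persists at nonzero temperature, and the predicted direction of the Ti displacement agrees with diffraction.

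---

[1] P. W. Anderson, Phys. Rev. **102**, 1008 (1956).

[2] M. Isobe and Y. Ueda, J. Phys. Soc. Jpn. **71**, 1848 (2002).

[3] M. Schmidt, W. Ratcliff II, P. G. Radaelli, K. Refson, N. M. Harrison, and S. W. Cheong, Phys. Rev. Lett. **92**, 056402 (2004).

[4] D. I. Khomskii and T. Mizokawa, Phys. Rev. Lett. **94**, 156402 (2005). For a recent review, see T. Mizokawa and S. V. Streltsov, arXiv:2609.18614.

[5] S. Di Matteo, G. Jackeli, C. Lacroix, and N. B. Perkins, Phys. Rev. Lett. **93**, 077208 (2004).

[6] S. Di Matteo, G. Jackeli, and N. B. Perkins, Phys. Rev. B **72**, 024431 (2005).

[7] G. Jackeli and D. A. Ivanov, Phys. Rev. B **76**, 132407 (2007).

[8] D. L. Bergman, R. Shindou, G. A. Fiete, and L. Balents, Phys. Rev. B **74**, 134409 (2006).

[9] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984); C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).

[10] K. Aoyama and H. Kawamura, Phys. Rev. Lett. **116**, 257201 (2016).

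[11] S. Torigoe *et al.*, Phys. Rev. B **98**, 134443 (2018).

**Table I.** The sixteen coverings with tetramerized $yz$ and $zx$ chains, classified by the colours on one tetrahedron.

| Colours | Number | Dimers per tetrahedron | $N_-/N$ | Ground state in (ii) |
|---|---|---|---|---|
| $\alpha_0\ne\alpha_3$ and $\alpha_1\ne\alpha_2$ (helical) | 4 | 1 | 0 | for $\theta>0$ |
| exactly one of the two pairs equal | 8 | 1 | 1/2 | not for $\theta\ne0$ |
| $\alpha_0=\alpha_3$ and $\alpha_1=\alpha_2$ (achiral) | 4 | 2 and 0, alternating | 1 | for $\theta<0$ |
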